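\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title[Truncated Aztec triangles]{Domino tilings of truncated Aztec triangles and the twenty-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel, Huang and Krattenthaler [arXiv:2305.01774] proved a product formula for
the number of domino tilings of generalized Aztec triangles of staircase shape.
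We extend their theorem to triangles that are truncated at the top. We show that
the tilings of each such region are equinumerous with certain configurations of the
twenty-vertex model, and that both are counted by an explicit determinant of ballot
numbers. Without truncation the determinant evaluates to their product, for which we thus
get a short proof that needs no computer. Another special case is the conjecture of
Di~Francesco and Guitter on the twenty-vertex model on pentagons. We also extend
the product formula to arbitrary final partitions, for which it becomes a sum of products
governed by the $2$-quotient.
\end{abstract}

\maketitle

\section{Introduction}

A configuration of the twenty-vertex (20V) model is an orientation of a piece of the
triangular lattice with three ingoing and three outgoing edges at every vertex.
Di~Francesco and Guitter \cite{DG} studied such configurations on a family of pentagons
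$\cP_{n,k}$, $0\le k\le n-1$. They compared them with domino tilings of regions $\cT_{n,k}$,
which interpolate between Pachter's half square $\cT_{n,0}$ \cite{Pa} and the
\emph{Aztec triangle} $\cT_{n,n-1}$. They conjectured that the two numbers agree for all $n$
and $k$ \cite[Conjecture~6.2 in the arXiv version]{DG}. Di~Francesco \cite{DF} proved this for
$k=n-1$, $n-2$ and $n-3$. To our knowledge the general case has remained open, and so has
the case $k=0$, where the pentagon is a square.

For $k=n-1$, Di~Francesco also conjectured a product formula. It was first proved by
Koutschan (see \cite{KKS}) using computer algebra, and later by Byun and Ciucu \cite{BC} using
perfect matchings. Corteel, Huang and Krattenthaler \cite{CHK} attached a \emph{generalized
Aztec triangle} $\cA(\mu,\ell)$ to a partition $\mu$ and a parameter $\ell$. The Aztec
triangle is $\cA(\delta_n,2n)$, where $\delta_n=(n,n-1,\dots,1)$. Their main result is the following.

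\begin{thm}[{\cite[Theorem~1.2]{CHK}}]\label{thm:CHK}
For $n\ge1$ and $\ell\ge 2n$, the number of domino tilings of $\cA(\delta_n,\ell)$ is
\begin{equation}\label{eq:CHK}
\prod_{j\ge0}\Bigg(\prod_{s=-2n+4j+1}^{-n+2j}(\ell+s)\prod_{s=n-2j}^{2n-4j-2}(\ell+s)\Bigg)
\Bigg/\prod_{j=1}^{n-1}(2j+1)^{n-j}.
\end{equation}
\end{thm}

Its proof in \cite{CHK} depends on creative telescoping by computer. The same product, written
differently, occurs in a determinant evaluation in \cite{KKS} and in an enumeration of arrowed
Gelfand--Tsetlin patterns by Fischer and Schreier-Aigner \cite{FSA}. Yoshida \cite{Yo}
recently transferred the latter result to 20V configurations with a free west boundary.
Chen, Chern and Yoshida \cite{CCY} obtained product formulas for some other arithmetic
progressions $\mu$ without the free parameter $\ell$.

The present paper adds a third parameter to Theorem~\ref{thm:CHK}. Let $\cT(n,\ell,k)$ be
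the region $\cA(\delta_n,\ell)$ with its top $n-1-k$ rows removed; for $k\ge n-1$ nothing is
removed. Let $V(n,\ell,k)$ be the number of 20V configurations on a rectangle with $n$ columns
and $\ell-n+k$ rows in which $n$ paths enter horizontally from the west, in any $n$ of the top
$\ell-n$ rows, and leave vertically through the bottom. Precise definitions are in Section~\ref{sec:prelim}.
Throughout the paper we put
\[
N=\ell-2n+1,\qquad B_N(m,j)=\frac{N+2j}{N+2m}\binom{N+2m}{m-j}.
\]
The $B_N(m,j)$ are ballot numbers, and they vanish for $m<j$. Unless stated otherwise,
the rows of a determinant are indexed by $i=1,\dots,n$ and its columns by $j=0,\dots,n-1$.

\begin{thm}\label{thm:main}
Let $n\ge1$, $\ell\ge2n$ and $k\ge0$. The number of domino tilings of $\cT(n,\ell,k)$ and the
number $V(n,\ell,k)$ of 20V configurations are both equal to
\begin{equation}\label{eq:D}
D(n,\ell,k):=\det\big(B_N(2i-1,j)-B_N(2i-1,2n+k-j)\big).
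\end{equation}
For $k\ge n-1$ this determinant equals the product \eqref{eq:CHK}.
\end{thm}

The case $k\ge n-1$ consists of Theorem~\ref{thm:CHK} and Yoshida's enumeration
\cite[Theorem~1.2]{Yo}; our proof uses neither. The case $\ell=2n$ is the conjecture mentioned
above.

\begin{cor}\label{cor:DG}
For all $0\le k\le n-1$, the 20V configurations on the pentagon $\cP_{n,k}$ are equinumerous with
the domino tilings of $\cT_{n,k}$.
\end{cor}

For example, $D(3,6,k)=29,56,60$ for $k=0,1,2$. For the deepest truncations there are
again product formulas. The first one below is classical for the tilings of Pachter's half
square, but for the 20V model it was only conjectured.

\begin{cor}\label{cor:trig}
If $(\ell,k)$ is one of $(2n,0)$, $(2n,1)$ and $(2n+1,0)$, then the numbers in
Theorem~\ref{thm:main} equal
\[
\binom{\ell-n}{n}\prod_{1\le r<s\le n}\Big(4\cos^2\frac{r\pi}{\ell+k+1}+4\cos^2\frac{s\pi}{\ell+k+1}\Big).
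\]
\end{cor}

Our second theorem removes the hypothesis that $\mu$ is a staircase. For a sequence
$\mathbf m$ of integers $0\le m_1<\dots<m_n$, put
\begin{equation}\label{eq:P}
P_N(\mathbf m)=\prod_{0\le a\le b<n}(N+a+b)\prod_{i=1}^n\frac{(N+2m_i-1)!}{m_i!\,(N+m_i+n-1)!}
\prod_{1\le a<b\le n}(m_b-m_a).
\end{equation}
Furthermore, let
\[
c_N(l,m)=[z^{l-m}]\,\frac{(1-z^2)^{m+\lfloor N/2\rfloor}}{(1+z^2)^{2m+N}}.
\]

\begin{thm}\label{thm:mu}
Let $\mu$ be a partition with at most $n$ nonzero parts, let $\ell\ge2n$, and put
$l_i=\mu_{n+1-i}+i-1$. The number of domino tilings of $\cA(\mu,\ell)$ is
\begin{equation}\label{eq:mu}
\sum_{\mathbf m}\ \det_{1\le a,b\le n}\big(c_N(l_a,m_b)\big)\,P_N(\mathbf m).
\end{equation}
Only those $\mathbf m$ contribute for which the partition $(m_n-n+1,\dots,m_2-1,m_1)$ can be
obtained from $\mu$ by successively removing dominoes.
\end{thm}

Thus the number of terms is bounded by a function of the $2$-quotient of $\mu$ alone
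(see \cite[Ch.~I, \S1, Ex.~8]{Mac} for cores and quotients). The staircases are exactly the
partitions from which no domino can be removed. For them the sum has a single term, namely
\eqref{eq:CHK}.

The paper is organized as follows. Section~\ref{sec:prelim} defines the two models and
introduces a change of variable that is used on both sides. In Section~\ref{sec:paths} we express
the tiling numbers as determinants. In Section~\ref{sec:products} we evaluate these determinants
and prove Theorem~\ref{thm:mu}. The 20V part of Theorem~\ref{thm:main} is proved in
Section~\ref{sec:20V}. There we use a Bethe ansatz with a reflecting wall, together with a bounded
Littlewood identity of Fischer \cite{Fi}. Section~\ref{sec:concl} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalized Aztec triangles}
We write $(x,y)$ for the unit square $[x,x+1]\times[y,y+1]$. It lies on \emph{diagonal} $x-y$,
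and it is \emph{light} or \emph{dark} according to whether $x-y$ is even or odd. The
following is the construction of \cite[Section~3.4]{CHK} in coordinates.

\begin{defn}\label{def:region}
Let $\mu$ have at most $n$ nonzero parts, let $\ell\ge2n$, and put $M=\lfloor\ell/2\rfloor$ and
$X=\{\mu_i+M-i:1\le i\le M\}$. For $0\le d\le\ell-1$, take the squares $(x,x-d)$ with
$0\le x<\mu_1+\lceil d/2\rceil$. From the last diagonal $d=\ell-1$, delete the squares with $x\in X$
if $\ell$ is even, and those with $x\notin X$ if $\ell$ is odd. The resulting region is
$\cA(\mu,\ell)$. The region $\cT(n,\ell,k)$ consists of the squares $(x,y)$ of $\cA(\delta_n,\ell)$
with $y\le k$.
\end{defn}

The top row of $\cA(\delta_n,\ell)$ is $y=n-1$, and $\cT(n,2n,k)=\cT_{n,k}$.

\subsection{The twenty-vertex model}
We draw the triangular lattice on $\mathbb Z^2$. From each vertex $(x,y)$ there start a
\emph{vertical} edge to $(x,y-1)$, a \emph{diagonal} edge to $(x+1,y-1)$ and a \emph{horizontal}
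edge to $(x+1,y)$. Given an orientation, call an edge \emph{occupied} if it points in this
direction. The 20V condition then says that, at each vertex, as many occupied edges start as end.

\begin{defn}\label{def:20V}
Consider the rectangle $1\le x\le n$, $1\le y\le\ell-n+k$. Its boundary edges are the edges with
exactly one vertex in the rectangle. The number $V(n,\ell,k)$ counts the 20V configurations in which the
occupied boundary edges are exactly the $n$ vertical edges below the bottom row and $n$ horizontal
edges ending at vertices $(1,h_1),\dots,(1,h_n)$. The heights are arbitrary subject to
\begin{equation}\label{eq:window}
k<h_1<\dots<h_n\le \ell-n+k.
\end{equation}
\end{defn}

For $\ell=2n$ we must have $h_i=k+i$. A triangle in the southwest corner is then frozen, and
its removal leaves the pentagon $\cP_{n,k}$ with the boundary conditions of \cite{DG,DF}.

\subsection{A change of variable}
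We use the power series
\[
t=\frac{1+z}{1-z},\qquad w=zt,\qquad u=\frac{w}{(1+w)^2}.
\]
Since $1+w=(1+z^2)/(1-z)$, we have
\begin{equation}\label{eq:u}
u=\frac{z(1-z^2)}{(1+z^2)^2}.
\end{equation}
The point is that $u$ is an \emph{odd} function of $z$. As a series in $u$, the quantity $1+w$
is the generating function of the Catalan numbers, and Lagrange inversion gives
\begin{equation}\label{eq:ballot}
(1+w)^Nw^j=u^j(1+w)^{N+2j}=\sum_{m\ge0}B_N(m,j)\,u^m\qquad(j\ge0).
\end{equation}
Put $\Theta_N=(1+z)^{\lfloor N/2\rfloor}(1-z)^{-\lceil N/2\rceil}$. Then
\begin{equation}\label{eq:theta}
\Theta_N=\frac{(1-z^2)^{\lfloor N/2\rfloor}}{(1+z^2)^N}(1+w)^N,\qquad
t^{N/2}=\frac{(1-z^2)^{N/2}}{(1+z^2)^N}(1+w)^N.
\end{equation}

\begin{lem}\label{lem:change}
For $F=\Theta_N$ and for $F=t^{N/2}$ we have
\[
\det\big([z^{2i-1}]\,F\cdot(w^j-w^{2n+k-j})\big)=D(n,\ell,k).
\]
\end{lem}

\begin{proof}
By \eqref{eq:theta}, $F=E\cdot(1+w)^N$, where $E$ is an even series with constant term $1$.
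Hence \eqref{eq:ballot} yields
\begin{equation}\label{eq:factor}
[z^l]\,Fw^j=\sum_{m\ge0}\big([z^l]\,Eu^m\big)B_N(m,j).
\end{equation}
By \eqref{eq:u}, the coefficient $[z^l]Eu^m$ vanishes unless $l-m$ is even and non-negative, and it is
$1$ for $l=m$. So the matrix in the lemma is the matrix in \eqref{eq:D}, multiplied on the left
by a lower unitriangular matrix.
\end{proof}

\subsection{Fischer's identity}
Let $S(x,y)=1-x+y+xy$. For rational functions $f_1,\dots,f_n$ of one variable, define
\begin{equation}\label{eq:bracket}
\br{f_1,\dots,f_n}=\sum_{\pi\in\mathfrak S_n}\sgn\pi\prod_{a<b}S(t_{\pi(a)},t_{\pi(b)})
\prod_{a=1}^nf_a(t_{\pi(a)}).
\end{equation}
This is an antisymmetric function of $t_1,\dots,t_n$. We denote the argument of the entries by $t$. The following
identity is the case $w=-1$, $m=p-1$ (in Fischer's notation) of \cite[Corollary~1.2]{Fi}.

\begin{thm}[Fischer]\label{thm:Fi}
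Let $p\ge n$ and $\alpha_j(x)=x^j(1+x)^j(1-x)^{n-1-j}$. Then
\[
\sum_{0\le h_1<\dots<h_n<p}\br{t^{h_1},\dots,t^{h_n}}
=\frac{\det\big(\alpha_j(t_i)-t_i^{\,p+2n-2}\alpha_j(1/t_i)\big)}
{\prod_a(1-t_a)\prod_{a<b}(1-t_at_b)}.
\]
\end{thm}

\section{Domino tilings and non-intersecting paths}\label{sec:paths}

We recall the standard encoding of tilings by paths \cite[Section~3]{CHK}. In each domino, join the
midpoint of the left side of its dark square to the midpoint of the right side of its light square.
The exception is the horizontal domino with light left square, which stays empty. Label the
midpoint of the left side of the square $(x,y)$ by $(x,y)$ as well.

The tilings of $\cA(\mu,\ell)$ then correspond bijectively to the families of $M$
non-intersecting paths with steps $(1,1)$, $(1,-1)$ and $(2,0)$ that start at the points
\[
(0,\,2j+1-2n),\qquad n-M\le j\le n-1,
\]
and have the following end points. If $\ell$ is even, they end at $(x,x-2M+1)$, $x\in X$. If
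$\ell$ is odd, they end at $(x+1,x-2M)$, $x\in X$, and no path ends with the step $(1,1)$.

\begin{prop}\label{prop:paths}
With $l_i$ as in Theorem~\ref{thm:mu}, the number of domino tilings of $\cA(\mu,\ell)$ is
$\det\big([z^{l_i}]\,\Theta_Nw^j\big)$. The number of domino tilings of $\cT(n,\ell,k)$ is $D(n,\ell,k)$.
\end{prop}

\begin{proof}
Let $z$ mark horizontal displacement. A run of steps $(1,1)$ keeps $x-y$ fixed and has generating
function $1/(1-z)$. The other two steps increase $x-y$ by $2$ and together have generating function
$z(1+z)$. Write the elements of $X$ as $x=M-n+l$, so that $l$ takes the values
$n-M,\dots,-1,l_1,\dots,l_n$. The number of paths from $(0,2j+1-2n)$ to the end point indexed by $x$ is
$[z^x]\,w^{M-n+j}/(1-z)$ for even $\ell$, and $[z^{x+1}]\,w^{M-n+j+1}$ for odd $\ell$. In both
cases this equals
\begin{equation}\label{eq:count}
[z^l]\,\Theta_Nw^j.
\end{equation}
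This holds for every integer $j\ge n-M$.

By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, the number of tilings is the $M\times M$
determinant of the numbers \eqref{eq:count}. These vanish for $l<j$ and equal $1$ for $l=j$. Hence
the rows with $l<0$ and the columns with $j<0$ can be dropped, which proves the first assertion.

Now let $\mu=\delta_n$, so that $l_i=2i-1$. For $1\le y\le n-1$, row $y$ of the region has $2(n-y)$
squares and begins with a light one. The rows $y>k$ can therefore be tiled by empty dominoes, and
in only one way. It follows that the tilings of $\cT(n,\ell,k)$ correspond to the path families that do
not reach the line $y=k+1$.

All starting and end points lie below this line. Reflection in it sends the starting point with
index $j$ to the point with index $2n+k-j$. By the reflection principle, \eqref{eq:count} is replaced by
$[z^l]\,\Theta_N(w^j-w^{2n+k-j})$. The new term does not affect the rows with $l<0$, so the
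determinant reduces to size $n$ as before. Lemma~\ref{lem:change} finishes the proof.
\end{proof}

\section{Product formulas}\label{sec:products}

The following evaluation is a special case of \cite[Lemma~3]{Kr}. We include the short proof.

\begin{lem}\label{lem:det}
We have $\det\big(B_N(m_i,j)\big)=P_N(\mathbf m)$.
\end{lem}

\begin{proof}
We have
\[
B_N(m,j)=(N+2j)\,\frac{(N+2m-1)!}{m!\,(N+m+n-1)!}\,q_j(m),
\]
where
\[
q_j(m)=\prod_{a=0}^{j-1}(m-a)\prod_{b=j+1}^{n-1}(m+N+b).
\]
Each $q_j$ is a polynomial of degree $n-1$. So $\det(q_j(m_i))=C\prod_{a<b}(m_b-m_a)$, where $C$ is
independent of $\mathbf m$. For $m_i=i-1$ the matrix is triangular, with diagonal entries
$q_j(j)=j!\prod_{b>j}(N+j+b)$. Hence $C=\prod_{0\le j<b<n}(N+j+b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
For $F=\Theta_N$, the coefficient $[z^l]Eu^m$ in \eqref{eq:factor} is $c_N(l,m)$. Thus \eqref{eq:mu} follows from
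Proposition~\ref{prop:paths}, the Cauchy--Binet formula and Lemma~\ref{lem:det}.

Recall that $c_N(l,m)=0$ unless $l-m$ is even and non-negative. Suppose that the determinant in
\eqref{eq:mu} is nonzero. Then $\mathbf m$ has as many even entries as $\mathbf l=(l_1,\dots,l_n)$. Moreover, in each
parity class, the $r$th smallest entry of $\mathbf m$ is at most the $r$th smallest entry of
$\mathbf l$. So $\mathbf m$ arises from $\mathbf l$ by repeatedly lowering an entry by $2$ to a value
that is not yet taken. Each such move removes a domino from the partition.
\end{proof}

\begin{rem}
For $\mu=(n+2,n-1,n-2,\dots,1)$ the sum has two terms. The number of tilings is the product
\eqref{eq:CHK} multiplied by
\[
\frac{(N+4n-2)(N+4n-1)(N+4n)(N+4n+1)}{2(2n+1)(N+3n-1)(N+3n)}-\big(6n-3+N+\lfloor N/2\rfloor\big).
\]
\end{rem}

\begin{prop}\label{prop:CHK}
For $k\ge n-1$, the determinant $D(n,\ell,k)$ equals \eqref{eq:CHK}.
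\end{prop}

\begin{proof}
Since $2n+k-j\ge2n$, the subtracted terms in \eqref{eq:D} vanish. By Lemma~\ref{lem:det}, the
determinant equals
\[
P_N(1,3,\dots,2n-1)=\prod_{i=0}^{n-1}\frac{2^i\,i!}{(2i+1)!}\cdot
\prod_{a=0}^{n-1}\ \prod_{r=2a}^{a+n-1}(N+r)\cdot\prod_{i=0}^{n-1}\frac{(N+4i+1)!}{(N+2i+n)!}.
\]
The first product is the reciprocal of the denominator in \eqref{eq:CHK}. For $2i+1\le n-1$, the $i$th
factor of the last product is $1/\prod_{r=4i+2}^{2i+n}(N+r)$, which cancels the factor with $a=2i+1$
in the middle product. Now recall that $N=\ell-2n+1$. The factor with $a=2j$ is the first inner product
in \eqref{eq:CHK}. The remaining factors of the last product, with $i=n-1-j$, give the second inner
product.
\end{proof}

Propositions~\ref{prop:paths} and~\ref{prop:CHK} together prove Theorem~\ref{thm:CHK}. Next we evaluate
$D(n,\ell,k)$ in the three cases of Corollary~\ref{cor:trig}, which then follows from Theorem~\ref{thm:main}.

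\begin{proof}[Proof of Corollary~\ref{cor:trig}]
Put $L=\ell+k+1$ and $b(m,j)=B_N(m,j)-B_N(m,2n+k-j)$. The number $B_N(m,j)$ counts the walks with
$N+2m-1$ steps $\pm1$ from $N+2j$ to $1$ that stay positive. For $m\le2n-1$, the reflection principle
shows that $b(m,j)$ counts those that also stay below $L$; the walks are too short for repeated
reflections to contribute.

The path graph on $\{1,\dots,L-1\}$ has eigenvalues $2\cos(r\pi/L)$. In our three cases $L$ is $2n+1$ or
$2n+2$, so the nonzero squares of eigenvalues are $\lambda_r=4\cos^2(r\pi/L)$, $1\le r\le n$. Hence
$b(m,j)=\sum_{r=1}^n\lambda_r^m\beta_{r,j}$ for $1\le m\le2n-1$, with $\beta_{r,j}$ independent of $m$.
Comparing two Vandermonde determinants, we obtain
\[
\det\big(b(2i-1,j)\big)=\prod_{r<s}(\lambda_r+\lambda_s)\cdot\det\big(b(i,j)\big).
\]
For $i\le n$ we have $b(i,j)=B_N(i,j)$, so the last determinant is $P_N(1,\dots,n)$. By triangularity
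$P_N(0,\dots,n-1)=1$, and \eqref{eq:P} then gives $P_N(1,\dots,n)=\binom{N+n-1}{n}=\binom{\ell-n}{n}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:20V}

In view of Propositions~\ref{prop:paths} and~\ref{prop:CHK}, it remains to show the following.

\begin{thm}\label{thm:20V}
For $n\ge1$, $\ell\ge2n$ and $k\ge0$, we have $V(n,\ell,k)=D(n,\ell,k)$.
\end{thm}

In Steps 1--3 we compute the number of configurations with a prescribed west boundary, as a sum over
signed permutations. This is the coordinate Bethe ansatz with a reflecting wall, which goes back to
Gaudin \cite{Ga}. Sums of the same kind appear in Zeilberger's proof of the alternating sign matrix
theorem \cite{Ze} and in work of Wheeler and Zinn-Justin \cite{WZ}. The bracket \eqref{eq:bracket} and
Theorem~\ref{thm:Fi} were used in \cite{FSA} for a problem without a wall. In Step~4 we find that the
sum over signs collapses to one determinant, and in Step~5 we pass to the homogeneous limit.

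We regard $z=(t-1)/(t+1)$ and $w=zt$ also as functions of $t$, and write $z_a,w_a$ for their values at
$t_a$. We need the involution
\[
\bar t=\frac{1-t}{1+t}=-z.
\]
It leaves $w=-t\bar t$ invariant, and it satisfies
\begin{equation}\label{eq:Sbar}
S(x,y)=(1+x)(\bar x+y).
\end{equation}

Let $h=(h_1\le\dots\le h_n)$ be a sequence of positive integers in which no value occurs more than
twice. Let $Z(h)$ be the number of configurations as in Definition~\ref{def:20V}, on a rectangle with $n$ columns
and at least $h_n$ rows, in which the occupied edges entering from the west end at the heights
$h_1,\dots,h_n$. Here these edges are fixed, and each may be horizontal or diagonal; the number $Z(h)$ depends only on $h$.
Thus $V(n,\ell,k)$ is the sum of $Z(h)$ over \eqref{eq:window}.

Let $T(h,g)$ be the number of ways to choose the occupied edges starting in the first column, in such a way that the
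20V condition holds in that column, the vertical edge below it is occupied, and the $n-1$ occupied edges going
to the right end at heights $0\le g_1\le\dots\le g_{n-1}$. The value $g_1=0$ means that the diagonal edge
from $(1,1)$ is occupied, which the boundary conditions forbid. Hence
\begin{equation}\label{eq:Zrec}
Z(h)=\sum_gT(h,g)\,Z(g),
\end{equation}
with the conventions $Z(\emptyset)=1$, and $Z(g)=0$ if $g_1=0$.

\begin{proof}[Proof of Theorem~\ref{thm:20V}]
We begin with a general remark. A linear relation between brackets with $r$ entries remains valid if all
entries are multiplied by the same function. It also remains valid if the same further entries are placed
before and after them. Indeed, the product of those factors $S$ in \eqref{eq:bracket} that involve one of the
further entries is symmetric in the $r$ variables of the block.

\medskip\noindent
{\sc Step 1:} {\it For $r=1,2,3$, the bracket $\br{t,\dots,t}$ with $r$ entries is the sum of the brackets of
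all $r$-term subsequences of $(1,z,zt)$.}

For $r=1$ the claim is $1+z+zt=t$, which holds because $z(1+t)=t-1$. With $\varepsilon=t_2-t_1$, the
definition gives
\begin{align*}
\br{1,1}&=2\varepsilon, & \br{1,t}&=\varepsilon(1+t_1)(1+t_2),\\
\br{t,t}&=2\varepsilon t_1t_2, & \br{t,1}&=-\varepsilon(1-t_1)(1-t_2).
\end{align*}
From these four values we read off
\begin{align*}
\br{t+1,t+1}&=2\br{1,t}, & \br{1,t-1}&=\br{t,t+1},\\
\br{t+1,t-1}&=2\br{t,t}, & \br{z,zt}&=-\br{t,1}.
\end{align*}
The case $r=2$ follows:
\[
\br{1,z}+\br{1,zt}+\br{z,zt}=\br{1,t-1}-\br{t,1}=\br{t,t+1}-\br{t,1}=\br{t,t}.
\]
For $r=3$, multiply the entries in $2\br{1,t}=\br{t+1,t+1}$ by $z$ to get $2\br{z,zt}=\br{t-1,t-1}$. Then
\[
\br{1,z,zt}=\tfrac12\br{1,t-1,t-1}=\tfrac12\br{t,t+1,t-1}=\br{t,t,t}.
\]

\medskip\noindent
{\sc Step 2:} {\it The function $\Psi_h=\br{t^{h_1},\dots,t^{h_n}}$ satisfies}
\begin{equation}\label{eq:Psirec}
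\Psi_h(1,t_2,\dots,t_n)=\prod_{a=2}^n(2w_a)\sum_gT(h,g)\,\Psi_g(t_2,\dots,t_n).
\end{equation}

We expand $\Psi_h$ by visiting the vertices of the first column from top to bottom. An occupied edge that
ends at $(1,y)$ is represented by the entry $t^y$, and one that ends at $(2,y)$ by the entry $zt^y$.

Just before we visit $(1,y)$, each bracket in the expansion has the following form. First come entries $t^b$ with
$b<y$. Then comes a block of $r\le3$ entries $t^y$, one for each occupied edge ending at $(1,y)$. Last come
entries $zt^b$ with $b\ge y$. In the first and the last part, the exponents $b$ increase weakly.

If $r=0$ we do nothing. Otherwise we apply Step~1, multiplied by $t^{y-1}$, and replace the block by the sum
over all $r$-term subsequences of $(t^{y-1},zt^{y-1},zt^y)$. These subsequences are exactly the admissible choices
among the vertical, diagonal and horizontal edges starting at $(1,y)$. The new brackets have the stated form for
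$y-1$.

After the visit to $(1,1)$ we have
\[
\Psi_h=\sum_gT(h,g)\,\br{1,zt^{g_1},\dots,zt^{g_{n-1}}}+R.
\]
Here $R$ collects the choices in which the bottom vertical edge is not occupied, so all entries of its brackets
are multiples of $z$. Now put $t_1=1$, that is, $z_1=0$. Then $R$ vanishes, and in the other brackets only the
permutations with $\pi(1)=1$ survive. Since $S(1,t_a)z_a=2w_a$, we obtain \eqref{eq:Psirec}.

\medskip\noindent
{\sc Step 3:} {\it A formula for $Z(h)$.}

For $A\subseteq\{1,\dots,n\}$, let $\sigma_A$ be the substitution that replaces $t_a$ by $\bar t_a$ for all
$a\in A$. Define
\[
\Phi_h=\sum_A(-1)^{|A|}\,\sigma_A\Bigg(\prod_{a<b}\frac{t_a+t_b}{(1+t_a)(1+t_b)}\;\Psi_h\Bigg).
\]
We have $1+t_a=2/(1-z_a)$ and $1+\bar t_a=1-z_a$. So $\Phi_h$ is a power series in $z_1,\dots,z_n$. It is
antisymmetric, and hence divisible by $\Delta(z)=\prod_{a<b}(z_b-z_a)$. We claim that
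\begin{equation}\label{eq:Zformula}
Z(h)=\frac{\Phi_h}{\Delta(z)}\bigg|_{z_1=\dots=z_n=0}.
\end{equation}

First we show that $\Phi_h=0$ if $h_1=0$. Fix a permutation $\pi$ in \eqref{eq:bracket}, and let
$x=t_{\pi(1)}$. By \eqref{eq:Sbar}, the corresponding term depends on $x$ only through
\[
\prod_yS(x,y)\frac{x+y}{(1+x)(1+y)}=\prod_y\frac{(\bar x+y)(x+y)}{1+y},
\]
where $y$ runs over the other variables. This is invariant under $x\mapsto\bar x$. Therefore the sets $A$
with and without $\pi(1)$ cancel in pairs.

Now let $h_1\ge1$, and put $t_1=1$ in $\Phi_h$. The terms with $1\in A$ vanish, because $\bar t_1=0$ and $\Psi_h$
is divisible by its first variable. In the other terms, each of the $n-1$ fractions involving $t_1$ equals $1/2$. As
$w_a$ is invariant under $\sigma_A$, equation \eqref{eq:Psirec} gives
\[
\Phi_h\big|_{z_1=0}=\prod_{a=2}^nw_a\sum_gT(h,g)\,\Phi_g(t_2,\dots,t_n).
\]
Divide by $\Delta(w)=\prod_{a<b}(w_b-w_a)$, and note that $w_1=0$ at $z_1=0$. We see that the constant terms of the series
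$\Phi_h/\Delta(w)$ satisfy the recurrence \eqref{eq:Zrec}, including both conventions. So they equal $Z(h)$.
Since $\Delta(w)/\Delta(z)$ has constant term $1$, this proves \eqref{eq:Zformula}.

\medskip\noindent
{\sc Step 4:} {\it The sum of $\Phi_h$ over \eqref{eq:window} is a single determinant.}

Apply Theorem~\ref{thm:Fi} with $p=\ell-n=N+n-1$, multiply by $\prod_at_a^{k+1}$, and reverse the order of the
columns. We use
\[
\frac{\alpha_{n-1-j}(x)}{(1+x)^{n-1}}=x^{n-1-j}\bar x^j,\qquad
\frac{x^{2n-2}\alpha_{n-1-j}(1/x)}{(1+x)^{n-1}}=(-x\bar x)^j.
\]
With $h$ ranging over \eqref{eq:window}, the result is
\begin{equation}\label{eq:sumA}
\sum_h\Phi_h=\sum_A(-1)^{|A|}\,\sigma_A\Bigg(\prod_{a<b}K(t_a,t_b)\,\det\big(\gamma_j(t_i)\big)\Bigg),
\end{equation}
where
\[
K(x,y)=\frac{x+y}{xy-1},\qquad
\gamma_j(x)=\frac{x^{k+1}}{1-x}\Big(x^{n-1-j}\bar x^j-x^p(-x\bar x)^j\Big).
\]
In the variables $z_a$ we have
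\begin{gather*}
K(t_a,t_b)=\frac{1-z_az_b}{z_a+z_b},\qquad
K(\bar t_a,\bar t_b)=\frac{z_a+z_b}{1-z_az_b},\\
K(\bar t_a,t_b)=-\frac{1-z_a+z_b+z_az_b}{1+z_a-z_b+z_az_b}.
\end{gather*}
This shows the two identities on which the proof rests:
\begin{equation}\label{eq:key}
K(t_a,t_b)\,K(\bar t_a,\bar t_b)=1=K(\bar t_a,t_b)\,K(t_a,\bar t_b).
\end{equation}
Put
\[
\kappa(z,y)=-\frac{(z+y)(1-z+y+zy)}{(1-zy)(1+z-y+zy)},
\]
so that $\kappa(z_a,z_b)=K(\bar t_a,t_b)/K(t_a,t_b)$. By \eqref{eq:key}, we have
$K(\bar t_a,\bar t_b)/K(t_a,t_b)=\kappa(z_a,z_b)\kappa(z_b,z_a)$. Consequently, for every $A$,
\[
\sigma_A\prod_{a<b}K(t_a,t_b)=\prod_{a<b}K(t_a,t_b)\prod_{a\in A}\frac{\Lambda(z_a)}{\kappa(z_a,z_a)},
\qquad\text{where }\Lambda(z)=\prod_{b=1}^n\kappa(z,z_b).
\]
The factor attached to $a\in A$ does not depend on the rest of $A$. By multilinearity in the rows,
\eqref{eq:sumA} therefore becomes
\begin{equation}\label{eq:onedet}
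\sum_h\Phi_h=\prod_{a<b}\frac{1-z_az_b}{z_a+z_b}\,
\det\Big(\gamma_j(t_i)-\frac{\Lambda(z_i)}{\kappa(z_i,z_i)}\gamma_j(\bar t_i)\Big).
\end{equation}

\medskip\noindent
{\sc Step 5:} {\it The homogeneous limit.}

The substitution $z\mapsto-z$ sends $t$ to $1/t$, and it sends $w$ to $\tilde w=\bar t/t$. From the definition of
$\gamma_j$ we get
\[
\gamma_j(t)=t^{n+k}\,\frac{1-z}{2z}\,\big(t^Nw^j-\tilde w^j\big),\qquad
\gamma_j(\bar t)=\frac{t^{n+k}}{1+z}\,\rho_j(z),
\]
where, since $p\ge n$,
\begin{equation}\label{eq:rho}
\rho_j(z)=\tilde w^{\,n+k-j}-t^{-n-k}(-z)^{p+k+1}w^j=\tilde w^{\,n+k-j}+O(z^{n+1}).
\end{equation}
Moreover, $\kappa(z,z)=-2z/(1-z^2)$. So the $(i,j)$-entry in \eqref{eq:onedet} is the value at $z=z_i$ of
\[
t^{n+k}\,\frac{1-z}{2z}\,\big(t^Nw^j-\tilde w^j+\Lambda(z)\rho_j(z)\big).
\]
Introduce
\[
G_j(z)=t^{N/2}\big(w^j-\Lambda(-z)\rho_j(-z)\big).
\]
This is a power series in $z$ whose coefficients are power series in $z_1,\dots,z_n$. Because
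$\kappa(-z_i,z_i)=0$, we have $\Lambda(-z_i)=0$. Hence the entry equals
\[
t_i^{\,n+k+N/2}(1-z_i)\,\frac{G_j(z_i)-G_j(-z_i)}{2z_i}.
\]
It follows that
\[
\frac{\sum_h\Phi_h}{\Delta(z)}=U\cdot
\frac{\det\Big(\sum_{r\ge0}z_i^{2r}\,[z^{2r+1}]G_j\Big)}{\prod_{a<b}(z_b^2-z_a^2)},
\]
where $U$ is a power series with constant term $1$.

By the Cauchy--Binet formula, the quotient on the right is $\det\big([z^{2i-1}]G_j\big)$ plus multiples of Schur
polynomials in $z_1^2,\dots,z_n^2$ of positive degree. These Schur polynomials vanish when we put $z_1=\dots=z_n=0$. Under the same
specialization $\Lambda(-z)$ becomes $\kappa(-z,0)^n=w^n$, and by \eqref{eq:rho}, $G_j$ becomes
\[
t^{N/2}\big(w^j-w^{2n+k-j}\big)+O(z^{2n+1}).
\]
Together with \eqref{eq:Zformula}, this gives
\[
V(n,\ell,k)=\det\big([z^{2i-1}]\,t^{N/2}(w^j-w^{2n+k-j})\big).
\]
By Lemma~\ref{lem:change}, the right-hand side is $D(n,\ell,k)$.
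\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:DG} is its case $\ell=2n$.

\section{Conclusion}\label{sec:concl}

The last section of \cite{CHK} asks for 20V domains that match the generalized Aztec triangles, recalls
the pentagon conjecture, and asks for formulas beyond the staircase. At the level of enumeration,
Theorem~\ref{thm:main} answers the first question for all staircases and all truncations, and it settles the conjecture.
Theorem~\ref{thm:mu} gives a formula for every $\mu$.

Our proofs are algebraic, and we have no bijection between the tilings and the 20V configurations. By the
Lindstr\"om--Gessel--Viennot lemma, the determinant \eqref{eq:D} also counts non-intersecting walks with steps $\pm1$ in a
strip. These walks may be a useful intermediate object in the search for one.

We do not know a 20V interpretation when $\mu$ is not a staircase. For such $\mu$, formula \eqref{eq:mu} is a sum and not a
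product, and we have not determined in which cases it factors completely. Similarly, we have evaluated
\eqref{eq:D} as a product only for $k\ge n-1$ and in the cases of Corollary~\ref{cor:trig}.

\end{document}
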